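\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\title{Left properness of flows along h-cofibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers
\newtheorem*{thmN}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Top}{\mathbf{Top}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\glob}{\mathrm{Glob}}
\newcommand{\p}{\times}
\newcommand{\ot}{\otimes}
\newcommand{\de}{\partial}
\newcommand{\pp}{\mathbin{\square}}
\newcommand{\word}[1]{\langle #1\rangle}
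\newcommand{\liminj}{\varinjlim}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Dec}{Dec}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\begin{abstract}
Gaucher proved that the q-model structure of flows is left proper, and later extended this to Moore flows over a reparametrization category with cuts. We prove that pushouts of flows along the larger class of h-cofibrations preserve homotopy equivalences, weak homotopy equivalences and homology equivalences of path spaces. In particular, the h-model structure of flows is left proper. Over an arbitrary reparametrization category, each of the q-, m- and h-model structures of Moore flows is left proper if and only if the tensor product preserves the corresponding weak equivalences. Cuts make all three left proper. We construct a reparametrization category without cuts for which the q-model structure is left proper and the h-model structure is not. The last section gives an intrinsic characterization of the h-cofibrant flows, which answers a question of Gaucher.
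\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Presentation}

A \textit{flow} \cite{model3} describes a concurrent process by a set of states, a space of execution paths for each pair of states, and an associative composition without units. Flows carry a q-, an m- and an h-model structure, induced from the three usual model structures of spaces \cite{QHM}. A weak equivalence is always bijective on states. On path spaces, it is a weak homotopy equivalence in the first two cases and a homotopy equivalence in the third. The h-cofibrations form the largest of the three classes of cofibrations. For example, freely adding a space $Z$ of execution paths between two states is an h-cofibration for every $Z$, whether or not $Z$ has the homotopy type of a CW-complex.

Processes are assembled by pushouts, so one wants to know which pushouts preserve weak equivalences. This is not formal, even for the h-model structure, because some flows are not h-cofibrant. (The H-model structure of \cite{chain}, in which every flow is cofibrant, is a different one: its homotopies go through maps of flows.)

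Gaucher proved in \cite[Theorem~5.6]{leftproper} that the q-model structure of flows is left proper. The m-model structure is then left proper too, since left properness depends only on the weak equivalences \cite{Rezk}. The strongest extension known to us is \cite[Theorem~6.13]{leftproperMoore}. It concerns \textit{Moore flows}, or $\cP$-flows, whose path spaces are presheaves on a reparametrization category $\cP$. It states that their q-model structure is left proper when $\cP$ has an additional structure called \textit{cuts}. The analogous statement for multipointed $d$-spaces is false \cite{notleftproper}. General left properness theorems for monoids and enriched categories are due to Batanin and Berger \cite{BB} and to Muro \cite{Muro}.

These positive results all argue by induction on cells, starting from a set of generating cofibrations. The h-model structure of spaces is not cofibrantly generated \cite[Remark~4.7]{Raptis}, and the h-cofibrations of flows are given in \cite{QHM} only by a lifting property. We obtain a cellular description of them, and deduce the following theorem.

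\begin{thmN} (Corollary~\ref{main-flow}, which strengthens \cite[Theorem~5.6]{leftproper})
The h-model structure of flows is left proper. More generally, let $\W$ be an admissible class of continuous maps, for instance the homotopy equivalences, the weak homotopy equivalences or the homology equivalences. Then the maps of flows which are bijective on states and in $\W$ on path spaces are stable under pushout along h-cofibrations.
\end{thmN}

For Moore flows, we replace the hypothesis of cuts by a condition which is necessary and sufficient. When it fails, Theorem~\ref{one-map} still determines exactly which weak equivalences survive all pushouts along cofibrations.

\begin{thmN} (Theorem~\ref{main}, which strengthens \cite[Theorem~6.13]{leftproperMoore})
Let $\cP$ be any small topologically enriched strict semimonoidal category, and let $r\in\{q,m,h\}$. The r-model structure of $\cP$-flows is left proper if and only if the tensor product of presheaves on $\cP$ preserves objectwise r-equivalences. In that case, its weak equivalences are stable under pushout along all h-cofibrations.
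\end{thmN}

The next theorem shows that this criterion yields new cases already for the q-model structure, and that left properness of the h-model structure is a strictly stronger property.

\begin{thmN} (Corollary~\ref{h-implies-q} and Theorems~\ref{with-cuts}, \ref{q-not-h} and~\ref{none})
Work with $\Delta$-generated spaces, $\Delta$-Hausdorff or not, and let $\cP$ be a reparametrization category. If the h-model structure of $\cP$-flows is left proper, then so is the q-model structure. The three remaining possibilities all occur:
\begin{enumerate}
\item Both are left proper whenever $\cP$ has cuts.
\item There is a $\cP$, without cuts, for which only the q-model structure is left proper.
\item There is a $\cP$ for which neither is left proper.
\end{enumerate}
\end{thmN}

To apply the first theorem, one must be able to recognize h-cofibrations. The problem of characterizing the h-cofibrant flows is raised in the introduction of \cite{QHM}. Let $\Dec X$ be the space of composable pairs of execution paths of $X$, modulo $(x*y,z)\sim(x,y*z)$.

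\begin{thmN} (Corollary~\ref{cofibrant})
Let $r\in\{q,h\}$. A flow $X$ is r-cofibrant if and only if the composition $\Dec X\to\PP X$ is an r-cofibration of spaces and there is a continuous map $\lambda:\PP X\to[1,+\infty)$ such that $\lambda(x*y)=\lambda(x)+\lambda(y)$.
\end{thmN}

\subsection*{Outline of the paper}
\begin{itemize}[leftmargin=*]
\item Section~\ref{spaces} contains the point-set topology. Its main result gives a condition for a sequential colimit to be a Hurewicz fibration.
\item Section~\ref{pushouts} calculates the path spaces of two kinds of pushouts. The filtration of Schwede and Shipley \cite{SS} takes the place of the Reedy category of \cite{leftproper}.
\item Section~\ref{cellular} proves that every h-cofibration is a retract of a countable composite of such pushouts.
\item Section~\ref{leftproperness} proves the left properness theorems.
\item Section~\ref{examples} treats reparametrization categories and the three examples above.
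\item Section~\ref{recognition} characterizes the cofibrant flows, and the cofibrations whose target has a map $\lambda$ as above.
\end{itemize}

\subsection*{Notations and terminology}
\begin{itemize}[leftmargin=*]
\item $\Top$ is any of the four categories used in \cite{leftproper}: $k$-spaces, weakly Hausdorff $k$-spaces, $\Delta$-generated spaces, or $\Delta$-Hausdorff $\Delta$-generated spaces. Limits and colimits of spaces are taken in $\Top$.
\item $I=[0,1]$. A \textit{test space} is a compact Hausdorff space in the first two cases, and is $I$ in the last two. The topology of an object of $\Top$ is final for the maps from test spaces.
\item The letter $r$ stands for $q$, $m$ or $h$. An \textit{r-equivalence} of spaces is a homotopy equivalence if $r=h$, and a weak homotopy equivalence otherwise. These maps form the class $\W_r$.
\item The q-fibrations are the Serre fibrations. The m-fibrations and the h-fibrations are the Hurewicz fibrations.
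\item ``h-cofibration'' always refers to an h-model structure, and not to the notion with the same name in \cite{BB}.
\item $f\pp g$ is the pushout product of two continuous maps.
\end{itemize}

\section{Topological spaces}
\label{spaces}

We use the following facts, for which we refer to \cite[Section~2 and Appendix~B]{leftproper} and to \cite{mixed,SV}.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item $\Top$ is bicomplete and cartesian closed, and contains the open subspaces of its objects. Its three model structures are monoidal. Every (trivial) r-cofibration is a (trivial) h-cofibration. The h-cofibrations are the closed inclusions with the homotopy extension property. In particular, all spaces are h-cofibrant.
\item Pushouts along h-cofibrations and colimits of sequences of h-cofibrations have the final topology. A map from a test space, a disk or a sphere to the colimit of a sequence of h-cofibrations factors through some term.
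\item The homotopy colimits for the q- and h-model structures agree up to natural weak homotopy equivalence (\cite[Theorem~A.7]{DI} and \cite[Theorem~2.8]{leftproper}).
\end{enumerate}

The next lemma is due to Str\o m \cite{Strom} and Dold \cite{DoldHEP}. We recall the proof to check that it holds in $\Top$.

\begin{lem}\label{strom}
Let $K\subset Z$ be an h-cofibration.
\begin{enumerate}
\item Its pullback along an h-fibration $p:Y\to Z$ is an h-cofibration.
\item If $\tau:Z\to I$ is continuous and $V=\{\tau>0\}$, then $K\cap V\subset V$ is an h-cofibration.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Lemma~4]{Strom}, a closed subspace $K\subset Z$ has the homotopy extension property if and only if there are maps $u:Z\to I$ and $H:Z\p I\to Z$ such that $u^{-1}(0)=K$, $H(z,0)=z$, $H(z,t)=z$ for $z\in K$, and $H(z,t)\in K$ for $t>u(z)$. Given such a pair, $K$ is a retract of the open set $\{u<1\}$. Hence $K$, with its relative topology, belongs to $\Top$ as soon as $Z$ does. It therefore suffices to produce such a pair in each case.

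(1) Lift $(y,t)\mapsto H(p(y),t)$ to a homotopy $G:Y\p I\to Y$ starting at the identity. Take the function $up$ and the homotopy $(y,t)\mapsto G(y,\min(t,up(y)))$. The last condition holds because $H(z,u(z))\in K$ whenever $u(z)<1$, as $K$ is closed.

(2) For $z\in V$, put $\nu(z)=\min_{t\in I}\tau(H(z,t))/\tau(z)$. This is a continuous map $V\to I$, equal to $1$ on $K\cap V$. If $\nu(z)>0$, then the path $H(z,-)$ stays in $V$. Take the function $\min(1,\max(u,2-2\nu))$ and the homotopy $(z,t)\mapsto H(z,t\min(1,2\nu(z)))$.
\end{proof}

Barthel and Riehl \cite{BR} pointed out a gap in Cole's construction of factorizations \cite{Cole}: lifting functions chosen at the successive stages of a sequential colimit need not be compatible. They can be made compatible when the transition maps are h-cofibrations of spaces. The argument is a variant of the classical ones for gluing fibrations \cite{Arnold,Clapp}.

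\begin{prop}\label{sequence}
Let $E_0\to E_1\to\cdots$ be a sequence of h-cofibrations of spaces over $B$, with colimit $p:E\to B$. Suppose that each $E_n\to E_{n+1}$ factors over $B$ as $E_n\to Z_n\to E_{n+1}$, where $Z_n\to B$ is an r-fibration (a trivial r-fibration resp.). Then $p$ is an r-fibration (a trivial r-fibration resp.).
\end{prop}

\begin{proof}
Let $r=q$. By (T2), a lifting problem against a generating (trivial) q-cofibration factors through some $E_n$. It can then be solved in $Z_n$.

Suppose that the maps $Z_n\to B$ are h-fibrations. Let $N_n=E_n\p_B B^I$ and $N=E\p_B B^I$, where $B^I\to B$ is evaluation at $0$. The map $N_n\to N_{n+1}$ is the pullback of $E_n\to E_{n+1}$ along the h-fibration $N_{n+1}\to E_{n+1}$. It is an h-cofibration by Lemma~\ref{strom}. We construct maps $\Lambda_n:N_n\p I\to Z_n$ such that:
\begin{itemize}
\item $\Lambda_n(e,\gamma,t)$ lies over $\gamma(t)$, and $\Lambda_n(e,\gamma,0)$ is the image of $e$;
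\item on $N_n\p I$, the map $\Lambda_{n+1}$ is $\Lambda_n$ followed by $Z_n\to E_{n+1}\to Z_{n+1}$.
\end{itemize}
The map $\Lambda_0$ exists by homotopy lifting. Given $\Lambda_n$, the two conditions prescribe $\Lambda_{n+1}$ consistently on the source of the trivial h-cofibration $(N_n\to N_{n+1})\pp(\{0\}\to I)$. Hence $\Lambda_{n+1}$ exists. Together, these maps define a set map $\Lambda:N\p I\to E$. It is continuous because, by (T2), every map from a test space to $N\p I$ factors through some $N_n\p I$. So $\Lambda$ is a lifting function and $p$ is an h-fibration.

Suppose that the maps $Z_n\to B$ are trivial h-fibrations. Choose a section of $Z_0\to B$, and denote by $\sigma$ the induced sections of the $Z_n$ and of $E$. Lifting against the h-cofibrations $(E_{n-1}\to E_n)\pp(\{0,1\}\to I)$, with $E_{-1}=\varnothing$, we obtain by induction compatible homotopies $E_n\p I\to Z_n$ over $B$ from the given map to $\sigma p$. Their colimit is a homotopy from $\id_E$ to $\sigma p$. Thus $p$ is a trivial h-fibration.

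Finally, a trivial m-fibration is a map which is both an h-fibration and a trivial q-fibration. So the case $r=m$ follows from the other two.
\end{proof}

\begin{defn}\label{admissible}
A class $\W$ of maps of $\Top$ is \textit{admissible} if it has the following properties.
\begin{enumerate}[label=(W\arabic*),leftmargin=*]
\item It contains $\W_h$, is closed under retracts and has the two-out-of-three property.
\item It is closed under binary products. A coproduct of maps is in $\W$ if and only if each summand is.
\item Consider a map between two spans $Z\leftarrow K\to Y$ whose left legs are h-cofibrations, or between two sequences of h-cofibrations. If it is objectwise in $\W$, then its colimit is in $\W$.
\end{enumerate}
\end{defn}

\begin{exa}
The colimits in (W3) are homotopy colimits for the h-model structure. So $\W_h$ is admissible, and so is $\W_q=\W_m$ by (T3). For an abelian group $G$, the maps inducing an isomorphism on singular homology $H_*(-;G)$ form an admissible class, by the Eilenberg--Zilber and Mayer--Vietoris theorems and (T2). For fixed $n\geq0$, so do the maps inducing bijections on $\pi_k$ for all $k\leq n$ and all base points. Here (W3) holds because these maps are the weak equivalences of a left Bousfield localization \cite[Section~1.5]{Hirschhorn}.
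\end{exa}

\section{Path spaces of two kinds of pushouts}
\label{pushouts}

Fix a small $\Top$-enriched category $\cP$ with a strictly associative enriched bifunctor $\ot:\cP\p\cP\to\cP$. The following definitions are those of \cite{Moore1}, where $\cP$ is subject to further axioms which are not needed before Section~\ref{examples}.

A \textit{$\cP$-space} is an enriched functor $\cP^{op}\to\Top$. Colimits of $\cP$-spaces and products with a space are calculated objectwise. Write $F_\ell=\cP(-,\ell)$, so that maps $F_\ell\p K\to D$ correspond to maps $K\to D(\ell)$. The tensor product
\[
D\ot E=\int^{a,b}\cP(-,a\ot b)\p D(a)\p E(b)
\]
is associative and satisfies $F_a\ot F_b\cong F_{a\ot b}$. In each variable, it commutes with colimits and with the product by a space.

\begin{defn}
A \textit{$\cP$-flow} $X$ consists of a set $X^0$ of states, $\cP$-spaces $\PP_{\alpha,\beta}X$ for $\alpha,\beta\in X^0$, and associative composition maps $\PP_{\alpha,\beta}X\ot\PP_{\beta,\gamma}X\to\PP_{\alpha,\gamma}X$. We put $\PP X=\bigsqcup_{\alpha,\beta}\PP_{\alpha,\beta}X$. A set is regarded as a $\cP$-flow without paths. The \textit{globe} $\glob(D)$ has states $0$ and $1$, and $\PP\glob(D)=\PP_{0,1}\glob(D)=D$.
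\end{defn}

When $\cP$ is the terminal category, $\ot$ is the product of spaces and the $\cP$-flows are the flows.

\begin{defn}
A \textit{word} on a set $S$ is a nonempty finite sequence of letters, each of which is either a pair $(\alpha,\beta)\in S\p S$ or an object $\ell$ of $\cP$. It is \textit{reduced} if it has no two consecutive letters of the form $(\alpha,\beta)(\beta,\gamma)$.

For a $\cP$-flow $A$ and a word $w$ on $A^0$, let $A\word{w}$ be the tensor product with a factor $\PP_{\alpha,\beta}A$ for each letter $(\alpha,\beta)$ and a factor $F_\ell$ for each letter $\ell$. A map $s:A\to B$ which is the identity on states induces $s\word{w}:A\word{w}\to B\word{w}$.
\end{defn}

The first kind of pushout changes the set of states.

\begin{prop}\label{states}
Let $A$ be a $\cP$-flow and let $f:A^0\to S$ be a set map. The pushout $f_!A$ of $A\leftarrow A^0\to S$ has set of states $S$, and
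\[
\PP_{\gamma,\delta}f_!A=\bigsqcup_w A\word{w}.
\]
Here $w$ runs over the reduced words $(\alpha_1,\beta_1)\dots(\alpha_n,\beta_n)$ such that $f(\alpha_1)=\gamma$, $f(\beta_n)=\delta$ and $f(\beta_k)=f(\alpha_{k+1})$ for $k<n$. This formula is natural for the maps which are the identity on $A^0$.
\end{prop}

\begin{proof}
Define the composition of two summands as follows. Concatenate the two words. If the letters at the junction have the form $(\alpha,\beta)(\beta,\beta')$, apply the composition of $A$ to these two factors. The resulting word is reduced. This operation is associative, because it changes neither the first nor the last state of a word and because the composition of $A$ is associative.

Consider a map $A\to Y$ together with a factorization of $A^0\to Y^0$ through $f$. An extension to $f_!A$ must send $A\word{w}$ to $Y$ by composing the images of its factors. This rule does define a map of $\cP$-flows.
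\end{proof}

The $\cP$-flows with a fixed set of states are the algebras over the free semicategory monad, which preserves reflexive coequalizers and sequential colimits. Together with Proposition~\ref{states}, this shows that the category of $\cP$-flows is cocomplete. It also shows that $\PP_{\alpha,\beta}$ preserves the colimit of a sequence of maps which are the identity on states. Limits are calculated on states and on paths.

The second kind of pushout adds execution paths.

\begin{defn}
An \textit{r-layer} is a map $A\to X$ which is a pushout of a map
\[
\bigsqcup_{j\in J}\glob(F_{\ell_j}\p K_j)\longrightarrow\bigsqcup_{j\in J}\glob(F_{\ell_j}\p Z_j)
\]
induced by r-cofibrations of spaces $k_j:K_j\to Z_j$. It is \textit{trivial} if all $k_j$ are trivial r-cofibrations. We denote by $u_j,v_j\in A^0$ the images of the states $0,1$ of the $j$-th globe.
\end{defn}

\begin{prop}\label{filtration}
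Let $A\to X$ be an h-layer. Then $X^0=A^0$, and $\PP_{\alpha,\beta}X$ is the colimit of a sequence $\PP_{\alpha,\beta}A=\Phi_0\to\Phi_1\to\cdots$ in which $\Phi_{n-1}\to\Phi_n$ is a pushout of the map
\[
\bigsqcup A\word{w}\p(k_{j_1}\pp\cdots\pp k_{j_n}).
\]
The coproduct is indexed by the tuples $(j_1,\dots,j_n)\in J^n$ together with a choice, possibly empty, of letters of the form $(\gamma,\gamma)$ to delete from
\[
(\alpha,u_{j_1})\ \ell_{j_1}\ (v_{j_1},u_{j_2})\ \ell_{j_2}\ \cdots\ \ell_{j_n}\ (v_{j_n},\beta),
\]
and $w$ is the word which remains. If $s:A\to B$ is the identity on states, then $s$ induces a map from this sequence and these pushout squares to those of the layer $B\to B\sqcup_AX$. It is given by $s\word{w}$ on $A\word{w}$.
\end{prop}

\begin{proof}
We use the following result \cite[proof of Lemma~6.2]{SS}. Let $(\mathcal C,\boxtimes)$ be a cocomplete monoidal category whose product preserves colimits in each variable. Let $M$ be a monoid and let $Z\leftarrow K\to M$ be maps of $\mathcal C$. Let $N$ be the universal monoid under $M$ in which $K\to M$ is extended to $Z$. Then $N$ is the colimit in $\mathcal C$ of a sequence $M=N_0\to N_1\to\cdots$, natural in $M$, such that $N_{n-1}\to N_n$ is a pushout of
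\[
Q_n\longrightarrow M\boxtimes Z\boxtimes M\boxtimes\cdots\boxtimes Z\boxtimes M.
\]
The target has $n$ factors $Z$, and $Q_n$ is the colimit of the punctured cube obtained by replacing at least one of them by $K$. The construction never permutes factors and needs no symmetry; see \cite{SS2,Muro} for its use in nonsymmetric categories.

To apply this result, we adjoin a unit. The pairs $(U,D)$ consisting of a set and a $\cP$-space form a monoidal category, with
\[
(U,D)\ot(V,E)=\big(U\p V,\ (U\p E)\sqcup(D\p V)\sqcup(D\ot E)\big).
\]
This product preserves colimits in each variable. Let $\mathcal C$ be the category of $A^0\p A^0$ matrices of such pairs, with the matrix product. The $\cP$-flows with set of states $A^0$ are the monoids of $\mathcal C$ whose $\Set$-component is the identity matrix.

Let $M$ be the monoid corresponding to $A$. Let $Z$ have $(u,v)$-entry $(\varnothing,\bigsqcup F_{\ell_j}\p Z_j)$, the coproduct being taken over the $j$ with $(u_j,v_j)=(u,v)$, and define $K$ likewise. The filtration shows that the $\Set$-component of $N$ is still the identity matrix. So $N$ is a $\cP$-flow. It has the universal property of $X$ for the maps which are the identity on states. It therefore has it for all maps, as one sees by pulling back the target along the map of states. Expanding the matrix products and moving the spaces $K_j$ and $Z_j$ out of the tensor products gives the formula.
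\end{proof}

\begin{cor}\label{layer-cof}
If $A\to X$ is a (trivial) h-layer, then $A\word{w}\to X\word{w}$ is an objectwise (trivial) h-cofibration for every word $w$.
\end{cor}

\begin{proof}
Changing one factor at a time, it suffices to treat $D\ot\PP_{\alpha,\beta}A\ot E\to D\ot\PP_{\alpha,\beta}X\ot E$, where $D$ and $E$ are arbitrary or absent. Tensor the filtration of Proposition~\ref{filtration} with $D$ and $E$, and evaluate it at an object of $\cP$. Each step becomes a pushout of a coproduct of maps $T\p(k_{j_1}\pp\cdots\pp k_{j_n})$, where $T$ is a space and $n\geq1$. These maps are (trivial) h-cofibrations by (T1).
\end{proof}

\section{Cellular description of the cofibrations}
\label{cellular}

\begin{defn}
Let $f:X\to Y$ be a map of $\cP$-flows. Its \textit{components} are the maps $\PP_{\alpha,\beta}X(\ell)\to\PP_{f(\alpha),f(\beta)}Y(\ell)$. The map $f$ is:
\begin{itemize}[leftmargin=*]
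\item a \textit{$\W$-equivalence} if it is bijective on states and its components are in $\W$;
\item an \textit{r-fibration} if its components are r-fibrations, and a \textit{trivial} one if it is also a $\W_r$-equivalence;
\item an \textit{r-cofibration} if it has the left lifting property with respect to the trivial r-fibrations.
\end{itemize}
A map is \textit{r-cellular} if it is a composite
\[
A\longrightarrow g_!A=Y_0\longrightarrow Y_1\longrightarrow\cdots\longrightarrow\liminj_{n\in\mathbb N}Y_n
\]
in which $g$ is a set map and each $Y_n\to Y_{n+1}$ is an r-layer.
\end{defn}

It follows from the definition that every q-cofibration is an m-cofibration, and that every m-cofibration is an h-cofibration.

\begin{thm}\label{cells}
The r-cofibrations with source $A$ are exactly the retracts under $A$ of the r-cellular maps. The r-cofibrations, the $\W_r$-equivalences and the r-fibrations form a model structure on $\cP$-flows, called the r-model structure.
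\end{thm}

\begin{proof}
Let $p$ be a trivial r-fibration. The maps $A\to g_!A$ lift against $p$ because $p$ is bijective on states. The r-layers lift against $p$ by adjunction. So the r-cellular maps are r-cofibrations.

Let $i:A\to X$ be any map. We factor it as an r-cellular map followed by a trivial r-fibration. Put $Y_0=(i^0)_!A$, where $i^0:A^0\to X^0$ is the map of states. Suppose that $Y_n\to X$ has been constructed and is the identity on states. For each triple $(\alpha,\beta,\ell)$, choose a factorization in $\Top$
\[
\PP_{\alpha,\beta}Y_n(\ell)\longrightarrow Z_n^{\alpha,\beta,\ell}\longrightarrow\PP_{\alpha,\beta}X(\ell)
\]
as an r-cofibration followed by a trivial r-fibration. Let $Y_n\to Y_{n+1}$ be the r-layer which attaches all the globes $\glob(F_\ell\p Z_n^{\alpha,\beta,\ell})$ along the canonical maps $\glob(F_\ell\p\PP_{\alpha,\beta}Y_n(\ell))\to Y_n$. The right-hand maps above define $Y_{n+1}\to X$.

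The map $\PP_{\alpha,\beta}Y_n(\ell)\to\PP_{\alpha,\beta}Y_{n+1}(\ell)$ is an h-cofibration by Corollary~\ref{layer-cof}. By construction, it factors through $Z_n^{\alpha,\beta,\ell}$ over $\PP_{\alpha,\beta}X(\ell)$. Proposition~\ref{sequence} then shows that $\liminj Y_n\to X$ is a trivial r-fibration. If $i$ is an r-cofibration, this map has a section under $A$. This proves the first assertion.

Now repeat the construction starting from $Y_0=A$, and factor each map $\PP_{\alpha,\beta}Y_n(\ell)\to\PP_{i(\alpha),i(\beta)}X(\ell)$ as a trivial r-cofibration followed by an r-fibration. We obtain a factorization $A\to Y\to X$ whose second map is an r-fibration by Proposition~\ref{sequence}. The first map is a countable composite of trivial r-layers. So it lifts against all r-fibrations, and it is a $\W_h$-equivalence by Corollary~\ref{layer-cof}. If $i$ is both an r-cofibration and a $\W_r$-equivalence, then $Y\to X$ is a trivial r-fibration. Then $i$ is a retract of $A\to Y$, and it lifts against all r-fibrations. The other axioms are clear.
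\end{proof}

These model structures agree with those of \cite{QHM,Moore1,directedMoore} whenever the latter are defined, since they have the same weak equivalences and fibrations. All objects are fibrant, so they are right proper.

\section{Left properness}
\label{leftproperness}

In this section, $\W$ is an admissible class. We say that a map of $\cP$-spaces is in $\W$ if it is so objectwise. We identify the states of the source and of the target of a $\W$-equivalence.

\begin{thm}\label{one-map}
For a $\W$-equivalence $s:A\to B$ of $\cP$-flows, the following are equivalent:
\begin{enumerate}
\item For every h-cofibration $A\to X$, the map $X\to B\sqcup_AX$ is a $\W$-equivalence.
\item For every q-cofibration $A\to X$, the map $X\to B\sqcup_AX$ is a $\W$-equivalence.
\item For every reduced word $w$ on $A^0$, the map $s\word{w}$ is in $\W$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear.

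Assume (2). Let $A'=A\sqcup\bigsqcup_{\ell}\glob(F_\ell)$, where $\ell$ runs over the objects of $\cP$, and let $f$ be the map from the states of $A'$ to a point. Then $A\to f_!A'$ is a q-cofibration. Let $t$ be the pushout of $s$ along it. By Proposition~\ref{states}, the map $\PP t$ is a coproduct which has $s\word{w}$ as a summand for every reduced word $w$. So (3) follows from (W2).

It remains to prove $(3)\Rightarrow(1)$. Call a map \textit{good} if it is the identity on states and satisfies (3). A good map is a $\W$-equivalence, since the words with one letter are reduced. By Theorem~\ref{cells}, and because $\W$ is closed under retracts, it suffices to prove that the pushout of a good map $s$ along an h-cellular map is good.

\textbf{Step 1: change of states.} The pushout of $s$ along $A\to f_!A$ is $f_!s$. Let $w$ be a reduced word on the states of $f_!A$. By Proposition~\ref{states}, the map $(f_!s)\word{w}$ is a coproduct of maps $s\word{w'}$. Here $w'$ is obtained by replacing each pair in $w$ by a reduced word lying over it. Suppose that two consecutive letters $(\alpha,\beta)(\alpha',\beta')$ of $w'$ come from different letters of $w$. Then $f(\beta)\neq f(\alpha')$ because $w$ is reduced, and so $\beta\neq\alpha'$. Hence $w'$ is reduced, and $f_!s$ is good.

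\textbf{Step 2: one layer.} Let $t:X\to Y$ be the pushout of $s$ along an h-layer $A\to X$. Let $w$ be a reduced word, and let $\Sigma$ be a set of positions of pairs in $w$. Let $m(w,\Sigma)$ be the tensor product of maps obtained from $s\word{w}$ by replacing $s$ by $t$ at the positions of $\Sigma$. We prove that $m(w,\Sigma)$ is in $\W$ by induction on the cardinal of $\Sigma$, for all reduced words at once. The case $\Sigma=\varnothing$ is the hypothesis.

Otherwise, choose a position in $\Sigma$, carrying the letter $(\alpha,\beta)$. Write
\[
m(w,\Sigma)=d\ot\PP_{\alpha,\beta}t\ot e,
\]
where $d:D\to D'$ and $e:E\to E'$ may be absent. By Proposition~\ref{filtration}, this map is the colimit of maps
\[
m_n:D\ot\Phi_n\ot E\longrightarrow D'\ot\Phi'_n\ot E',
\]
where $\Phi_n$ and $\Phi'_n$ filter $\PP_{\alpha,\beta}X$ and $\PP_{\alpha,\beta}Y$. The map $m_0=d\ot\PP_{\alpha,\beta}s\ot e$ is in $\W$ by the induction hypothesis.

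For $n\geq1$, the map $m_n$ is induced by a map of spans whose left legs are objectwise h-cofibrations. Its three components are $m_{n-1}$ and two coproducts of maps
\[
(d\ot s\word{w'}\ot e)\p\id_T.
\]
Here $w'$ is one of the words of Proposition~\ref{filtration}, and $T$ is the source or the target of $k_{j_1}\pp\cdots\pp k_{j_n}$. The word $w'$ has no two consecutive pairs. If its first letter is a pair, then this pair begins with $\alpha$. If its last letter is a pair, then this pair ends with $\beta$. So substituting $w'$ for the chosen letter of $w$ gives a reduced word. Since $d\ot s\word{w'}\ot e$ has one factor $t$ fewer than $m(w,\Sigma)$, it is in $\W$ by the induction hypothesis.

By (W2), (W3) and induction on $n$, all the maps $m_n$ are in $\W$. The transition maps of both sequences are objectwise h-cofibrations, so the colimit $m(w,\Sigma)$ is in $\W$ by (W3). Taking for $\Sigma$ the positions of all the pairs, we conclude that $t$ is good.

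\textbf{Step 3: a sequence of layers.} Let $A\to X_0\to X_1\to\cdots$ be an h-cellular map with colimit $X$. Let $t_n:X_n\to Y_n$ and $t:X\to Y$ be the pushouts of $s$. Each $t_n$ is good by Steps 1 and~2. The tensor product preserves colimits in each variable and the diagonal of $\mathbb N^k$ is cofinal. Therefore $t\word{w}=\liminj t_n\word{w}$. The maps $X_n\word{w}\to X_{n+1}\word{w}$ and $Y_n\word{w}\to Y_{n+1}\word{w}$ are objectwise h-cofibrations by Corollary~\ref{layer-cof}. So $t$ is good by (W3).
\end{proof}

\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item The $\W$-equivalences of $\cP$-flows are stable under pushout along h-cofibrations.
\item The $\W$-equivalences of $\cP$-flows are stable under pushout along q-cofibrations.
\item If two maps $d$ and $e$ of $\cP$-spaces are in $\W$, then so is $d\ot e$.
\end{enumerate}
In particular, the r-model structure of $\cP$-flows is left proper if and only if $\ot$ preserves objectwise r-equivalences.
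\end{thm}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(1)$ follows from Theorem~\ref{one-map}. Assume (2). Apply Theorem~\ref{one-map} to $s=\glob(d)\sqcup\glob(e)$, whose states are $0,1,0',1'$. The word $w=(0,1)(0',1')$ is reduced and $s\word{w}=d\ot e$. This proves (3). The last assertion follows because the class of r-cofibrations lies between those of q-cofibrations and of h-cofibrations.
\end{proof}

\begin{cor}\label{main-flow}
For every admissible class $\W$, the $\W$-equivalences of flows are stable under pushout along h-cofibrations. The h-model structure of flows is left proper, and therefore proper.
\end{cor}

\begin{proof}
When $\cP$ is the terminal category, condition (3) of Theorem~\ref{main} is part of (W2).
\end{proof}

Taking $\W=\W_q$ and restricting to q-cofibrations gives back \cite[Theorem~5.6]{leftproper}, in each of the four categories of spaces.

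\section{Reparametrization categories}
\label{examples}

The category $\cP$ is a \textit{reparametrization category} \cite{Moore1} if all the spaces $\cP(\ell,\ell')$ are contractible and if every map to a tensor product $a\ot b$ is the tensor product of a map to $a$ and a map to $b$. For two $\cP$-spaces $D$ and $E$, let
\[
\theta:D(a)\p E(b)\longrightarrow(D\ot E)(a\ot b)
\]
be the map taking $(x,y)$ to the class of $(\id_{a\ot b},x,y)$.

\begin{prop}\label{theta}
Let $\cP$ be a reparametrization category and let $\W$ be admissible. The conditions of Theorem~\ref{main} hold if and only if $\theta$ is in $\W$ for all $D,E,a,b$.
\end{prop}

\begin{proof}
Since the spaces $\cP(\ell,\ell')$ are nonempty and path-connected, every map $\ell\to\ell'$ induces a homotopy equivalence $D(\ell')\to D(\ell)$. So a map of $\cP$-spaces is in $\W$ as soon as its value at one object is. If $\theta$ is always in $\W$, condition (3) of Theorem~\ref{main} then follows from (W1), (W2) and the naturality of $\theta$.

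Conversely, assume condition (3). Apply the first factorization in the proof of Theorem~\ref{cells}, with $r=h$, to $\{0,1\}\to\glob(D)$. Only paths from $0$ to $1$ occur. We thus obtain an objectwise homotopy equivalence $D'\to D$, where $D'$ is built from $\varnothing$ by a sequence of pushouts of coproducts of maps $F_\ell\p k$, with $k$ an h-cofibration. Choose $E'\to E$ in the same way.

For the pair $(F_\ell,F_{\ell'})$, the map $\theta$ is a map between contractible spaces. The source and the target of $\theta$ commute, in each variable, with colimits and with the product by a space. By (W2) and (W3) for $\W_h$, the map $\theta$ is therefore a homotopy equivalence for the pairs $(D',F_{\ell'})$, and then for $(D',E')$. The map $D'\ot E'\to D\ot E$ is in $\W$ by hypothesis. We conclude by the two-out-of-three property.
\end{proof}

Since every admissible class contains $\W_h$, we deduce:

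\begin{cor}\label{h-implies-q}
Let $\cP$ be a reparametrization category. If the h-model structure of $\cP$-flows is left proper, then the conditions of Theorem~\ref{main} hold for every admissible class. In particular, the q- and m-model structures are left proper.
\end{cor}

In the rest of this section, $\Top$ is the category of $\Delta$-generated spaces or that of $\Delta$-Hausdorff $\Delta$-generated spaces, as in \cite{leftproperMoore}.

\subsection*{Categories with cuts}

By \cite[Definition~4.1]{leftproperMoore}, a reparametrization category \textit{has cuts} if, for every object $L$, there are a map $\delta:L\to L\ot L$ and continuous maps
\[
(c_1,c_2):\cP(L,a\ot b)\longrightarrow\cP(L,a)\p\cP(L,b),
\]
natural in $(a,b)$, such that $\psi\mapsto(c_1(\psi)\ot c_2(\psi))\delta$ is homotopic to the identity, naturally in $(a,b)$. Gaucher proves that $(D\ot E)(\delta)\circ\theta:D(L)\p E(L)\to(D\ot E)(L)$ is then a homotopy equivalence for all $D$ and $E$ \cite[Theorem~5.2]{leftproperMoore}.

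The main examples are the categories $\mathcal G$ and $\mathcal M$. Their objects are the segments $[0,\ell]$ for $\ell>0$, and their tensor product is concatenation. Their maps are the increasing homeomorphisms and the nondecreasing surjections respectively. Both have cuts \cite[Theorem~7.5]{leftproperMoore}.

\begin{thm}\label{with-cuts}
If $\cP$ has cuts, then the h-model structure of $\cP$-flows is left proper, and the conditions of Theorem~\ref{main} hold for every admissible class. This applies to $\mathcal G$-flows and to $\mathcal M$-flows.
\end{thm}

\begin{proof}
The homotopy equivalence just recalled is natural in $D$ and $E$. So condition (3) of Theorem~\ref{main} follows from (W1) and (W2).
\end{proof}

\subsection*{Categories without cuts}

A contractible commutative monoid $M$ in $\Top$ defines a reparametrization category $\cP_M$ with one object, whose composition and tensor product are the multiplication \cite[Lemma~4.2]{leftproperMoore}. The $\cP_M$-spaces are the $M$-spaces. The map $\theta:D\p E\to D\ot E$ is universal among the maps of $\Top$ which identify $(mx,y)$ with $(x,my)$ for all $m\in M$.

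\begin{thm}\label{q-not-h}
There is a reparametrization category $\cP$ without cuts such that the q- and m-model structures of $\cP$-flows are left proper and the h-model structure is not.
\end{thm}

\begin{proof}
The category $\Top$ is locally presentable \cite[Appendix~B]{leftproper}. So we can choose a cardinal $\mu\geq2^{\aleph_0}$ of countable cofinality such that all topological simplices are $\kappa$-presentable, where $\kappa=\mu^+$. The cardinal $\kappa$ is regular, and $\mu^{\aleph_0}\geq\kappa$ by K\"onig's theorem. For $\xi<\kappa$, put
\[
M_\xi=\{m\in[0,1]^\kappa\mid m_\eta=1\hbox{ for all }\eta\geq\xi\},\qquad M=\bigcup_{\xi<\kappa}M_\xi.
\]
Equip $M$ with pointwise multiplication and with the $\Delta$-kelleyfication of the topology of pointwise convergence. It is a commutative monoid in $\Top$, and it is contractible because it is convex. Let $e_\xi\in M_\xi$ be the element whose coordinates below $\xi$ vanish. Then $e_\xi m=e_\xi$ for all $m\in M_\xi$. We take $\cP=\cP_M$.

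\textbf{Step 1: the q- and m-model structures are left proper.} Let $D$ and $E$ be two $M$-spaces. Let $D\p E\to Q_\xi$ be the universal map of $\Top$ identifying $(mx,y)$ with $(x,my)$ for all $m\in M_\xi$. Then $D\ot E=\liminj_{\xi<\kappa}Q_\xi$.

The self-map $(x,y)\mapsto(e_\xi x,e_\xi y)$ of $D\p E$ factors through a map $Q_\xi\to D\p E$. Letting $1-t+te_\xi$ act on both coordinates, for $t\in I$, gives a homotopy from the identity to this self-map. The homotopy descends to $Q_\xi$, because $M$ is commutative and $-\p I$ preserves colimits. Hence $D\p E\to Q_\xi$ is a homotopy equivalence.

The singular functor preserves $\kappa$-filtered colimits by the choice of $\kappa$, and weak equivalences of simplicial sets are closed under filtered colimits. So $\theta:D\p E\to D\ot E$ is a weak homotopy equivalence. We conclude by Proposition~\ref{theta}.

\textbf{Step 2: an auxiliary space.} Let $Y$ be a wedge of circles $C_i$ of length $1$, indexed by $i\in\mu$, with the path metric. Let $y_i\in C_i$ be the point opposite to the base point. The product $B=Y^{\mathbb N}$ is metrizable and locally path-connected, hence $\Delta$-generated by \cite[Proposition~3.11]{CSW}. It has a dense subset of cardinal $\mu$.

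We claim that if $g:B\to B$ is homotopic to the identity, then $g(B)$ contains the point $y_\sigma=(y_{\sigma(n)})_{n\in\mathbb N}$ for every $\sigma\in\mu^{\mathbb N}$. Let $T=\prod_{n}C_{\sigma(n)}$, which is a compact subset of $B$. Embed $T_N=\prod_{n<N}C_{\sigma(n)}$ in $T$ using the base point. Projecting to the first $N$ coordinates and collapsing the other circles gives a retraction $\rho_N:B\to T_N$. The restriction of $\rho_Ng$ to the torus $T_N$ has degree one, so it is onto. Therefore the closed set of the $x\in T$ such that $g(x)$ and $y_\sigma$ have the same first $N$ coordinates is nonempty. These sets decrease with $N$, and the claim follows by compactness.

Since $\mu^{\aleph_0}\geq\kappa$, we can choose pairwise distinct points $b_\xi$, for $\xi<\kappa$, among the $y_\sigma$.

\textbf{Step 3: the h-model structure is not left proper.} Let $D$ be the $\Delta$-kelleyfication of
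\[
\{(b,m)\in B\p M\mid m_\xi=0\hbox{ whenever }b=b_\xi\},
\]
with $M$ acting on the second coordinate. Let $\mathbf 1$ be the one-point $M$-space. By Proposition~\ref{theta}, it suffices to prove that $\theta:D\to D\ot\mathbf 1$ is not a homotopy equivalence.

The projection $D\to B$ factors as $\pi\theta$ for a map $\pi:D\ot\mathbf 1\to B$. For $b\in B$, put $j(b)=\theta(b,m)$, where $m$ is any element with $(b,m)\in D$. This does not depend on $m$, since $\theta(b,m)=\theta(b,mm')=\theta(b,m')$. A path $\gamma$ in $B$ meets at most $2^{\aleph_0}<\kappa$ of the points $b_\xi$. So $t\mapsto(\gamma(t),e_\eta)$ is a path in $D$ for $\eta$ large enough, and $j\gamma$ is continuous. As $B$ is $\Delta$-generated, $j$ is a continuous section of $\pi$.

Suppose that $\theta$ has a homotopy inverse $\theta'$, and write $\theta'j=(g,\varphi):B\to D$. Then $g=\pi\theta\theta'j$ is homotopic to $\pi j=\id_B$. By the regularity of $\kappa$, the map $\varphi$ takes a dense subset of cardinal $\mu$ into some $M_\eta$. By continuity, $\varphi(b)_\eta=1$ for all $b\in B$. But Step~2 gives a point $b$ with $g(b)=b_\eta$, and then $\varphi(b)_\eta=0$ by the definition of $D$. This is a contradiction.

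Finally, $\cP_M$ has no cuts by Step~3 and Theorem~\ref{with-cuts}.
\end{proof}

Gaucher shows in \cite[Proposition~4.3]{leftproperMoore} that the category defined by the additive group $\mathbb R$ has no cuts. Our criterion shows that left properness itself fails for it.

\begin{thm}\label{none}
None of the three model structures of $\cP_{\mathbb R}$-flows is left proper.
\end{thm}

\begin{proof}
Let $\mathbb R$ act by translation on itself and on $\mathbb R/\mathbb Z$. The map $\mathbb R\to\mathbf 1$ is a homotopy equivalence of the underlying spaces. Its tensor product with the identity of $\mathbb R/\mathbb Z$ is the map $\mathbb R/\mathbb Z\to\mathbf 1$, which is not a weak homotopy equivalence. Apply Theorem~\ref{main}.
\end{proof}

\begin{rem}
We do not know whether, for $\Delta$-Hausdorff spaces, left properness of the h-model structure forces a reparametrization category to have cuts.
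\end{rem}

\section{Recognizing the cofibrations of flows}
\label{recognition}

We return to ordinary flows, over any of the four categories of spaces. In this section, $r$ is $q$ or $h$. For the nonassociative variant of flows, the q-cofibrant objects are characterized in \cite[Corollary~A.20]{branching}, where it is noted that the same characterization fails for flows.

\begin{defn}
Let $i:A\to X$ be a map of flows, and let $\PP^{(n)}X$ be the space of composable $n$-tuples of execution paths of $X$. Let $L(i)$ be the coequalizer of the two maps
\[
\PP^{(2)}A\sqcup\PP^{(3)}X\rightrightarrows\PP A\sqcup\PP^{(2)}X
\]
which imposes the relations $a*a'=[i(a),i(a')]$ and $[x*y,z]=[x,y*z]$. The map $i$ and the composition of $X$ induce a map
\[
\de:L(i)\longrightarrow\PP X.
\]
For $A=\varnothing$, we write $\Dec X$ instead of $L(i)$.

A \textit{duration} on $X$ is a continuous map $\lambda:\PP X\to[1,+\infty)$ with $\lambda(x*y)=\lambda(x)+\lambda(y)$.
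\end{defn}

\begin{exa}
A flow with finitely many states and with all $\PP_{\alpha,\alpha}X$ empty has a duration. Let $n(\alpha)$ be the number of states $\beta$ such that $\PP_{\alpha,\beta}X\neq\varnothing$, and put $\lambda=n(\alpha)-n(\beta)$ on $\PP_{\alpha,\beta}X$.
\end{exa}

For a space $Y$ equipped with a map $\lambda:Y\to[1,+\infty)$, let $Y_c$ be the open subspace $\{\lambda<c\}$.

\begin{lem}\label{restriction}
The functor $Y\mapsto Y_c$ from spaces over $[1,+\infty)$ to spaces preserves colimits and r-cofibrations.
\end{lem}

\begin{proof}
The following argument for colimits works with or without a separation condition. Let $CZ=(Z\p I)\sqcup_{Z\p\{0\}}\{*\}$ be the cone on a space $Z$. By (T2), the complement of its vertex is $Z\p(0,1]$. Fix $c'<c$, and put $\rho(t)=\min(1,\max(0,c'-t))$. A map $\varphi:Y_c\to Z$ gives a continuous map $\varphi^\sharp:Y\to CZ$, equal to $(\varphi,\rho\lambda)$ on $\{\lambda<c\}$ and to the vertex on $\{\lambda>c'\}$. It determines $\varphi$ on $Y_{c'}$.

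Let $Y=\liminj Y^d$. If two maps $\varphi,\psi:Y_c\to Z$ agree on every $Y^d_c$, then $\varphi^\sharp=\psi^\sharp$ for every $c'<c$, and so $\varphi=\psi$. Now take a cocone $\varphi^d:Y^d_c\to Z$. The maps $(\varphi^d)^\sharp$ induce a map $Y\to CZ$ whose cone coordinate is $\rho\lambda$. It gives a map $Y_{c'}\to Z$ which induces $\varphi^d$ on each $Y^d_{c'}$. These maps are compatible as $c'$ varies, by the uniqueness just proved. They glue to the required map on $Y_c$.

The h-cofibrations are preserved by Lemma~\ref{strom}(2). A q-cofibration $K\to Y$ is a retract under $K$ of a relative cell complex $K\to Y'$. Regard $Y'$ as a space over $[1,+\infty)$ through the retraction. By the first part, $K_c\to Y'_c$ is a transfinite composite of pushouts of maps $O\cap\mathbf S^{n-1}\subset O$, where $O$ is open in the disk $\mathbf D^n$. Such a pair can be triangulated. So $K_c\to Y'_c$ is a q-cofibration, and so is its retract $K_c\to Y_c$.
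\end{proof}

The patching of sections in the next proof follows an idea of Dold \cite{Dold}.

\begin{thm}\label{recognize}
Let $i:A\to X$ be a map of flows. If $i$ is an r-cofibration, then $\de:L(i)\to\PP X$ is an r-cofibration of spaces. The converse holds if $X$ has a duration.
\end{thm}

\begin{proof}
Write $L=L(i)$. Trivial fibrations are stable under pullback, so in both directions it suffices to solve the lifting problems whose bottom map is an identity.

Suppose that $i$ is an r-cofibration. Let $p:E\to\PP X$ be a trivial r-fibration, and let $\sigma:L\to E$ satisfy $p\sigma=\de$. For $e,e'\in E$ with composable images, put
\[
e*e'=\sigma[p(e),p(e')].
\]
Then $p(e*e')=p(e)*p(e')$, and this law is associative because $[x*y,z]=[x,y*z]$. We obtain a flow $Y$ with $Y^0=X^0$ and $\PP Y=E$, and a trivial r-fibration $Y\to X$. The relation $a*a'=[i(a),i(a')]$ shows that $\sigma$ restricts to a map of flows $A\to Y$ over $X$. So there is a section $t:X\to Y$ under $A$. It satisfies $t(x*y)=t(x)*t(y)=\sigma[x,y]$. Hence $t\de=\sigma$, and $\de$ is an r-cofibration.

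Conversely, suppose that $\de$ is an r-cofibration and that $\lambda$ is a duration on $X$. We use $\lambda$ to regard $\PP X$, $L$ and the spaces defining $L$ as spaces over $[1,+\infty)$. Let $p:Y\to X$ be a trivial r-fibration of flows, with $Y^0=X^0$, and let $g:A\to Y$ satisfy $pg=i$. A \textit{$c$-section} is a continuous section $t:(\PP X)_c\to\PP Y$ of $p$ such that
\[
t(i(a))=g(a)\ \hbox{ if }\lambda(i(a))<c,\qquad t(x*y)=t(x)*t(y)\ \hbox{ if }\lambda(x*y)<c.
\]
The empty map is a $1$-section. We show that for every $c$-section $t$, there is a $(c+\frac12)$-section which agrees with $t$ on $(\PP X)_{c-1/2}$.

If $\lambda(x*y)<c+1$, then $\lambda(x)<c$ and $\lambda(y)<c$, since $\lambda\geq1$. So the formulas
\[
\sigma(a)=g(a),\qquad\sigma[x,y]=t(x)*t(y)
\]
make sense on $(\PP A\sqcup\PP^{(2)}X)_{c+1}$. They respect both relations because $t$ is a $c$-section. By Lemma~\ref{restriction}, they define a map $\sigma:L_{c+1}\to\PP Y$ over $\PP X$, and $\sigma=t\de$ on $L_c$. By the same lemma, $L_{c+1}\to(\PP X)_{c+1}$ is an r-cofibration. Hence there is a continuous section $t'$ of $p$ over $(\PP X)_{c+1}$ such that $t'\de=\sigma$.

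The sections $t$ and $t'$ agree on $L_c$. Lifting against the r-cofibration
\[
\big(L_c\to(\PP X)_c\big)\pp\big(\{0,1\}\to I\big)
\]
gives a homotopy of sections $G:(\PP X)_c\p I\to\PP Y$ from $t$ to $t'$ which is stationary on $L_c$. Choose a continuous map $\rho:\mathbb R\to I$ equal to $0$ on $(-\infty,c-\frac12]$ and to $1$ on $[c-\frac14,+\infty)$. On $(\PP X)_{c+1}$, put
\[
t''(x)=\begin{cases}G(x,\rho(\lambda(x)))&\hbox{if }\lambda(x)<c,\\ t'(x)&\hbox{if }\lambda(x)>c-\frac14.\end{cases}
\]
This is a continuous section. It satisfies $t''\de=\sigma$ and agrees with $t$ on $(\PP X)_{c-1/2}$. If $\lambda(x*y)<c+\frac12$, then $x$ and $y$ belong to $(\PP X)_{c-1/2}$, so that
\[
t''(x*y)=\sigma[x,y]=t(x)*t(y)=t''(x)*t''(y).
\]
Thus $t''$ restricts to a $(c+\frac12)$-section, as required.

By iteration, we obtain a sequence of partial sections which is eventually constant on each open set $(\PP X)_c$. Its limit is a map of flows $X\to Y$ which is a section of $p$ under $A$. So $i$ is an r-cofibration.
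\end{proof}

\begin{cor}\label{cofibrant}
A flow $X$ is r-cofibrant if and only if it has a duration and $\Dec X\to\PP X$ is an r-cofibration of spaces.
\end{cor}

\begin{proof}
A duration is a map from $X$ to the flow with one state whose paths form the additive semigroup $[1,+\infty)$. The map from this flow to the terminal flow is a trivial r-fibration. So every r-cofibrant flow has a duration. The rest is Theorem~\ref{recognize} with $A=\varnothing$.
\end{proof}

The duration cannot be omitted: for the terminal flow, $\Dec X\to\PP X$ is a homeomorphism, but there is no duration.

Combining Theorem~\ref{recognize} with Corollary~\ref{main-flow} gives a form of left properness whose hypothesis involves no cells and no lifting property of flows.

\begin{cor}
Let $i:A\to X$ be a map of flows. Suppose that $X$ has a duration and that $L(i)\to\PP X$ is a closed inclusion with the homotopy extension property. Then, for every admissible class $\W$, the functor $-\sqcup_AX$ on flows under $A$ preserves $\W$-equivalences.
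\end{cor}

\begin{thebibliography}{99}

\bibitem{Arnold} J.~E. Arnold, Jr. Attaching Hurewicz fibrations with fiber preserving maps. \textit{Pacific J. Math.}, 46(2), 1973.

\bibitem{BR} T. Barthel and E. Riehl. On the construction of functorial factorizations for model categories. \textit{Algebr. Geom. Topol.}, 13(2):1089--1124, 2013.

\bibitem{BB} M. Batanin and C. Berger. Homotopy theory for algebras over polynomial monads. \textit{Theory Appl. Categ.}, 32:148--253, 2017.

\bibitem{CSW} J.~D. Christensen, G. Sinnamon, and E. Wu. The $D$-topology for diffeological spaces. \textit{Pacific J. Math.}, 272(1):87--110, 2014.

\bibitem{Clapp} M. Clapp. Duality and transfer for parametrized spectra. \textit{Arch. Math.}, 37:462--472, 1981.

\bibitem{Cole} M. Cole. Many homotopy categories are homotopy categories. \textit{Topology Appl.}, 153:1084--1099, 2006.

\bibitem{mixed} M. Cole. Mixing model structures. \textit{Topology Appl.}, 153:1016--1032, 2006.

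\bibitem{Dold} A. Dold. Partitions of unity in the theory of fibrations. \textit{Ann. of Math.}, 78:223--255, 1963.

\bibitem{DoldHEP} A. Dold. Die Homotopieerweiterungseigenschaft (=HEP) ist eine lokale Eigenschaft. \textit{Invent. Math.}, 6:185--189, 1968.

\bibitem{DI} D. Dugger and D.~C. Isaksen. Topological hypercovers and $\mathbb A^1$-realizations. \textit{Math. Z.}, 246:667--689, 2004.

\bibitem{model3} P. Gaucher. A model category for the homotopy theory of concurrency. \textit{Homology Homotopy Appl.}, 5(1):549--599, 2003.

\bibitem{branching} P. Gaucher. Homotopy branching space and weak dihomotopy. arXiv:math/0304112, 2003.

\bibitem{leftproper} P. Gaucher. Left properness of flows. \textit{Theory Appl. Categ.}, 37(19):562--612, 2021.

\bibitem{QHM} P. Gaucher. Six model categories for directed homotopy. \textit{Categ. Gen. Algebr. Struct. Appl.}, 15(1):145--181, 2021.

\bibitem{Moore1} P. Gaucher. Homotopy theory of Moore flows (I). \textit{Compositionality}, 3(3), 2021.

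\bibitem{directedMoore} P. Gaucher. Directed paths and Moore flows. arXiv:2604.11347, 2026.

\bibitem{chain} P. Gaucher. The chain replacement of a poset flow. arXiv:2607.11639, 2026.

\bibitem{notleftproper} P. Gaucher. The q-model category of multipointed $d$-spaces is not left proper. arXiv:2608.13151, 2026.

\bibitem{leftproperMoore} P. Gaucher. Left properness of Moore flows. arXiv:2608.13165, 2026.

\bibitem{Hirschhorn} P.~S. Hirschhorn. \textit{Model categories and their localizations}. Mathematical Surveys and Monographs 99, American Mathematical Society, 2003.

\bibitem{Muro} F. Muro. Dwyer--Kan homotopy theory of enriched categories. \textit{J. Topol.}, 8(2):377--413, 2015.

\bibitem{Raptis} G. Raptis. Homotopy theory of posets. \textit{Homology Homotopy Appl.}, 12(2):211--230, 2010.

\bibitem{Rezk} C. Rezk. Every homotopy theory of simplicial algebras admits a proper model. \textit{Topology Appl.}, 119:65--94, 2002.

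\bibitem{SV} R. Schw\"anzl and R.~M. Vogt. Strong cofibrations and fibrations in enriched categories. \textit{Arch. Math.}, 79:449--462, 2002.

\bibitem{SS} S. Schwede and B. Shipley. Algebras and modules in monoidal model categories. \textit{Proc. London Math. Soc.}, 80:491--511, 2000.

\bibitem{SS2} S. Schwede and B. Shipley. Equivalences of monoidal model categories. \textit{Algebr. Geom. Topol.}, 3:287--334, 2003.

\bibitem{Strom} A. Str\o m. Note on cofibrations II. \textit{Math. Scand.}, 22:130--142, 1968.

\end{thebibliography}

\end{document}
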